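\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qn}[2]{\lVert #1\rVert_{Q^{#2}}}

\title[Which quantum uniformity measures are norms]
{A short proof of the classification of quantum uniformity norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
\"Unal recently proved that the quantum uniformity measure of order $k$ is a
norm in all dimensions exactly when $k=2,3,4$. We give a short,
self-contained proof. For $k=4$, we write the measure both as an $\ell^4$
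norm and as a Schatten norm, so that the triangle inequality follows from
the inequalities of Minkowski and H\"older, with no appeal to the case $k=3$.
For $k\geq5$, we replace the structure theory of norming linear systems by a
direct estimate for two rank-one operators. This estimate also gives an
explicit dimension in which the triangle inequality fails, and shows that it
fails by an unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}

Membership in the Clifford hierarchy of Gottesman and Chuang~\cite{GC} can be
detected by the quantum uniformity measures $\qn{\cdot}{k}$, which Bu, Gu, and
Jaffe~\cite{BGJ} defined as operator analogues of the Gowers
norms~\cite{Gowers}. They proved the triangle inequality for $k=2,3$ and left
the higher orders open. \"Unal~\cite{Unal} settled the question: the inequality
holds for $k=4$, and for each $k\geq5$ it fails in some dimension.

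We give simpler proofs of both statements, the second in a stronger form.
Below, $\mathcal H=\C^p$.

\begin{theorem}\label{thm:main}
Let $p$ be prime and let $n\geq1$. If $S$ and $T$ are linear operators on
$\mathcal H^{\otimes n}$, then
\[
  \qn{S+T}{4}\leq\qn{S}{4}+\qn{T}{4}.
\]
Hence $\qn{\cdot}{4}$ is a norm.
\end{theorem}

\begin{theorem}\label{thm:failure}
Let $p$ be prime and let $n\geq1$. There are rank-one operators $S,T$ on
$\mathcal H^{\otimes n}$ such that, for all $k\geq5$,
\[
  \qn{S+T}{k}\geq\tfrac13\,p^{\,n/2^{k+1}}\bigl(\qn{S}{k}+\qn{T}{k}\bigr).
\]
In particular, $\qn{\cdot}{k}$ violates the triangle inequality whenever
$k\geq5$ and $n\geq2^{k+2}$.
\end{theorem}

The orders $k=1,2$ are covered by explicit formulas, and our argument for
$k=4$ also handles $k=3$. We therefore recover the whole classification
without assuming any part of it.

The proof of Theorem~\ref{thm:main} in~\cite{Unal} has two layers. It starts
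from the theorem of Bu, Gu, and Jaffe that $\qn{\cdot}{3}$ is a
norm~\cite[Theorem~42]{BGJ}. It then passes to order four through a Bochner
space over that norm and a Cauchy--Schwarz inequality for an auxiliary pairing.
We replace both layers by the single trace identity~\eqref{eq:key}. We keep
from~\cite{Unal} the idea of averaging a fourfold tensor lift, but we use the
lift multiplicatively, on operators, and diagonalize the lifted Weyl operators.
For qubits, the projection $P$ that results is the stabilizer projector
of Zhu, Kueng, Grassl, and Gross~\cite{ZKGG}. The Schatten norm enters much as
it does in the work of Gowers and Hatami~\cite{GH} on matrix-valued functions.
Deducing a triangle inequality from a multilinear bound is the classical
argument of Gowers~\cite{Gowers}.

For $k\geq5$, \"Unal evaluates the measure on rank-one operators and identifies
the answer with the functional of a system of linear equations. He determines
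the components of that system and applies the theorem of Cho, Conlon, Lee,
Skokan, and Versteegen~\cite[Theorem~4.8]{CCLSV} that a norming system has
isomorphic components. We keep only his rank-one formula, which we reprove as
Lemma~\ref{lem:rank-one}, and evaluate it on a vector of random signs with one
enlarged coordinate.

Section~2 fixes notation and derives the two formulas from~\cite{BGJ} that we
need. Section~3 proves Theorem~\ref{thm:main}, and Section~4 proves
Theorem~\ref{thm:failure}. These last two sections are independent.

\section{Preliminaries}

Fix a prime $p$ and an integer $n\geq1$, and put $d=p^n$. Let
$(e_x)_{x\in\F_p^n}$ be the standard basis of $\mathcal H^{\otimes n}$, and let
$\psi(x)$ denote the coordinates of a vector $\psi$. Inner products are linear
in the second argument. We set $\tau=d^{-1}\Tr$, and $X\equiv Y$ means that $X$
and $Y$ differ by a scalar factor of modulus one.

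\subsection{Weyl operators and the recursion}
Let $A=\F_p^n\times\F_p^n$ and $\omega=e^{2\pi i/p}$. The Weyl operators are
the unitaries
\[
  (W_{(u,v)}\psi)(x)=\omega^{u\cdot x}\psi(x-v),\qquad (u,v)\in A.
\]
They are an orthonormal basis for the inner product $\tau(X^*Y)$, and
\begin{equation}\label{eq:weyl}
  W_aW_b\equiv W_{a+b},\qquad W_a^*\equiv W_{-a},\qquad
  W_hW_aW_h^*=\gamma_a(h)W_a,
\end{equation}
where $\gamma_{(u,v)}(u',v')=\omega^{u'\cdot v-u\cdot v'}$. The $\gamma_a$ are
distinct characters of $A$.

With $\partial_hX=W_hXW_h^*X^*$, the measure of order $k\geq1$ is given by
\begin{equation}\label{eq:definition}
  \qn{X}{k}^{2^k}
  =\E_{h_1,\ldots,h_k\in A}\,\tau(\partial_{h_k}\cdots\partial_{h_1}X).
\end{equation}
It does not depend on the phases chosen for the $W_a$. The following facts
are from~\cite{BGJ}; we include the proof for completeness.

\begin{lemma}\label{lem:basic}
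The measures are nonnegative and absolutely homogeneous. Moreover,
$\qn{X}{1}=|\tau(X)|$, and
\begin{align}
  \qn{X}{2}^4&=\sum_{a\in A}|\tau(W_aX)|^4,\label{eq:q2}\\
  \qn{X}{k}^{2^k}&=\E_{h\in A}\qn{XW_hX^*}{k-1}^{2^{k-1}}
  \qquad(k\geq3).\label{eq:recursion}
\end{align}
\end{lemma}

\begin{proof}
Homogeneity is clear from~\eqref{eq:definition}, as is the identity
$\qn{X}{k}^{2^k}=\E_h\qn{\partial_hX}{k-1}^{2^{k-1}}$ for $k\geq2$. If
$X=\sum_ac_aW_a$, then $\tau(\partial_hX)=\sum_a\gamma_a(h)|c_a|^2$. Averaging
over $h$ gives $\qn{X}{1}^2=|c_0|^2=|\tau(X)|^2$, and nonnegativity follows for
all $k$. Parseval's identity gives
$\qn{X}{2}^4=\E_h|\tau(\partial_hX)|^2=\sum_a|c_a|^4$, which is~\eqref{eq:q2}.

For $k\geq2$ we have $\qn{W_aXW_b}{k}=\qn{X}{k}$. This follows
from~\eqref{eq:q2} when $k=2$, and then by induction from
$\partial_h(W_aXW_b)\equiv W_a(\partial_hX)W_{-a}$. Since
$\partial_hX\equiv W_h(XW_{-h}X^*)$, we obtain~\eqref{eq:recursion}.
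\end{proof}

\subsection{Reduction to the triangle inequality}
By Lemma~\ref{lem:basic}, $\qn{\cdot}{1}$ is a seminorm vanishing on traceless
operators, and $\qn{\cdot}{2}$ is a norm. If $X\neq0$, then $XX^*\neq0$. So the
term $h=0$ of~\eqref{eq:recursion} shows inductively that $\qn{X}{k}>0$ for all
$k\geq2$.

\begin{observation}\label{obs:reduction}
When $k\geq2$, every norm axiom other than the triangle inequality holds for
$\qn{\cdot}{k}$.
\end{observation}

\section{The triangle inequality at order four}

The proof rests on one quartic form. Its $\ell^4$ norm is suited to
Minkowski's inequality, and a second expression for the same quantity is
suited to H\"older's inequality.

\subsection{The quartic trace form}
For operators $X_1,\ldots,X_4$ on $\mathcal H^{\otimes n}$, let
$\Lambda(X_1,X_2,X_3,X_4)$ be the function
\[
  (a,b,h)\longmapsto\tau\bigl(W_aX_1W_hX_2^*W_bX_3W_h^*X_4^*\bigr)
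\]
on $A^3$. We measure functions on $A^3$ in the rescaled $\ell^4$ norm
$\|F\|_4=(d^2\,\E|F|^4)^{1/4}$. Applying~\eqref{eq:recursion} twice and
then~\eqref{eq:q2}, we find
\[
  \qn{X}{4}^{16}
  =\E_{h,b}\sum_a\bigl|\tau\bigl(W_a(XW_hX^*)W_b(XW_hX^*)^*\bigr)\bigr|^4.
\]
Since $|A|=d^2$, this says that
\begin{equation}\label{eq:diagonal}
  \qn{X}{4}^4=\|\Lambda(X,X,X,X)\|_4.
\end{equation}

We use the Schatten norms $\|B\|_{S_2}=(\Tr BB^*)^{1/2}$ and
$\|B\|_{S_4}=(\Tr BB^*BB^*)^{1/4}$, and H\"older's inequality in the form
\begin{equation}\label{eq:holder}
  |\Tr(B_1B_2^*B_3B_4^*)|
  \leq\|B_1B_2^*\|_{S_2}\|B_3B_4^*\|_{S_2}
  \leq\prod_{i=1}^4\|B_i\|_{S_4}.
\end{equation}
Both steps are the Cauchy--Schwarz inequality, the second because
$\|BC^*\|_{S_2}^2=\Tr(B^*B\,C^*C)$.

\begin{lemma}\label{lem:key}
Any four operators $X_1,\ldots,X_4$ on $\mathcal H^{\otimes n}$ satisfy
\[
  \|\Lambda(X_1,X_2,X_3,X_4)\|_4\leq\prod_{i=1}^4\qn{X_i}{4}.
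\]
\end{lemma}

\begin{proof}
Put $X^\sharp=X\otimes X\otimes\overline X\otimes\overline X$, where the bar is
entrywise conjugation. The map $X\mapsto X^\sharp$ respects products and
adjoints, ignores scalar factors of modulus one, and satisfies
$|\tau(X)|^4=d^{-4}\Tr X^\sharp$. By~\eqref{eq:weyl}, $a\mapsto W_a^\sharp$ is
therefore a unitary representation of the abelian group $A$. Write
$W_a^\sharp=\sum_\chi\chi(a)P_\chi$, where $\chi$ runs over the characters of
$A$ and the $P_\chi$ are the orthogonal projections onto the joint eigenspaces.
Let $P$ be the projection belonging to the trivial character. Orthogonality of
characters gives, for any operator $Y$ on the fourfold tensor product,
\[
  \E_a W_a^\sharp=P,\qquad
  \E_h W_h^\sharp\,Y\,(W_h^\sharp)^*=\sum_\chi P_\chi YP_\chi.
\]
Lift the product in the definition of $\Lambda$ and average over $a$, $b$, and
$h$. In terms of the block diagonal matrix
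$B(X)=\bigoplus_\chi PX^\sharp P_\chi$, the result is
\begin{align}
  \|\Lambda(X_1,X_2,X_3,X_4)\|_4^4
  &=d^{-2}\sum_\chi
    \Tr\bigl(PX_1^\sharp P_\chi(X_2^\sharp)^*PX_3^\sharp P_\chi(X_4^\sharp)^*\bigr)
  \notag\\
  &=d^{-2}\Tr\bigl(B(X_1)B(X_2)^*B(X_3)B(X_4)^*\bigr).\label{eq:key}
\end{align}
When all the $X_i$ equal $X$, \eqref{eq:diagonal} and~\eqref{eq:key} give
$\qn{X}{4}^4=d^{-1/2}\|B(X)\|_{S_4}$. Hence, by~\eqref{eq:holder}, the right
side of~\eqref{eq:key} is at most $\prod_i\qn{X_i}{4}^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The form $\Lambda$ is additive in each argument. By~\eqref{eq:diagonal},
Minkowski's inequality, and Lemma~\ref{lem:key},
\[
  \qn{S+T}{4}^4
  \leq\sum_{X_1,\ldots,X_4}\|\Lambda(X_1,X_2,X_3,X_4)\|_4
  \leq\bigl(\qn{S}{4}+\qn{T}{4}\bigr)^4,
\]
where the sum runs over the sixteen ways to choose each $X_i$ as $S$ or $T$.
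This is the triangle inequality, and Observation~\ref{obs:reduction} supplies
the other axioms.
\end{proof}

\begin{remark}
Order three is the same argument with two factors. Let $\Lambda'(X_1,X_2)$ be
the function $(a,b)\mapsto\tau(W_aX_1W_bX_2^*)$. Then
$\qn{X}{3}^2=\|\Lambda'(X,X)\|_4$ by Lemma~\ref{lem:basic}, and lifting gives
\[
  \|\Lambda'(X_1,X_2)\|_4^4
  =d^{-2}\Tr\bigl((PX_1^\sharp P)(PX_2^\sharp P)^*\bigr).
\]
The Cauchy--Schwarz inequality yields
$\|\Lambda'(X_1,X_2)\|_4\leq\qn{X_1}{3}\qn{X_2}{3}$. Expanding
$\Lambda'(S+T,S+T)$ into four terms shows that $\qn{\cdot}{3}$ is a norm.
\end{remark}

\section{Counterexamples at higher orders}

On rank-one operators, the measure is a product of moments of different
orders. We will add two vectors, one that makes the fourth moment large and
one that keeps the higher moments from being small.

\subsection{Rank-one operators}
For $\psi\in\mathcal H^{\otimes n}$ and $k\geq5$, put
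\[
  M_r(\psi)=\sum_{a\in A}|\langle\psi,W_a\psi\rangle|^r,\qquad
  \Pi_k(\psi)=M_4(\psi)^2\prod_{j=3}^{k-2}M_{2^j}(\psi).
\]
Thus $\Pi_k$ is a product of $k-2$ moments and is homogeneous of degree $2^k$.
Also $M_r(e_0)=d$, because $\langle e_0,W_{(u,v)}e_0\rangle$ is $1$ if $v=0$
and $0$ otherwise. The next formula is from~\cite[Section~6]{Unal}.

\begin{lemma}\label{lem:rank-one}
For $k\geq5$ and $\psi\in\mathcal H^{\otimes n}$, we have
$\qn{\psi e_0^*}{k}^{2^k}=d^{1-2k}\,\Pi_k(\psi)$.
\end{lemma}

\begin{proof}
If $X=\psi\eta^*$, then $XW_hX^*=\langle\eta,W_h\eta\rangle\,\psi\psi^*$.
So~\eqref{eq:recursion} gives
\[
  \qn{\psi\eta^*}{j}^{2^j}
  =d^{-2}M_{2^{j-1}}(\eta)\,\qn{\psi\psi^*}{j-1}^{2^{j-1}}\qquad(j\geq3).
\]
Use this with $\eta=e_0$ and $j=k$, and then with $\eta=\psi$ and
$j=k-1,\ldots,3$. Finally, $\qn{\psi\psi^*}{2}^4=d^{-4}M_4(\psi)$
by~\eqref{eq:q2}.
\end{proof}

\subsection{A vector with small moments}
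Up to normalization, $M_4$ is the eighth power of the classical $U^3$ norm
(see~\cite{AD} for qubits). We use the familiar fact that random signs have
small $U^3$ norm.

\begin{lemma}\label{lem:flat}
There is a unit vector $\phi\in\mathcal H^{\otimes n}$ with $\phi(0)>0$ and
$M_r(\phi)\leq7$ for all $r\geq4$.
\end{lemma}

\begin{proof}
Let $\phi(x)=d^{-1/2}f(x)$, where the $f(x)$ are independent uniform signs.
Then $\langle\phi,W_{(u,v)}\phi\rangle=\E_xf(x)f(x-v)\omega^{u\cdot x}$.
Expanding the fourth power of the modulus and summing over $u$ and $v$ gives
\[
  M_4(\phi)=d\;\E_{x,y,z,v\in\F_p^n}
  \prod_{\varepsilon\in\{0,1\}^3}
  f(x+\varepsilon_1y+\varepsilon_2z-\varepsilon_3v).
\]
The product has mean zero over $f$ unless $x$ coincides with one of the other
seven arguments. Each such coincidence holds for a proportion $1/d$ of the
tuples $(x,y,z,v)$. So $M_4(\phi)$ has mean at most $7$, and we may fix $f$ with
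$M_4(\phi)\leq7$. Replacing $f$ by $-f$ if necessary makes $\phi(0)>0$. Since
$|\langle\phi,W_a\phi\rangle|\leq1$, we have $M_r(\phi)\leq M_4(\phi)$ for
$r\geq4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:failure}}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Take $\phi$ from Lemma~\ref{lem:flat}, and set
\[
  \lambda=d^{-3/32},\qquad S=\phi e_0^*,\qquad T=\lambda e_0e_0^*,\qquad
  \psi=\phi+\lambda e_0,
\]
so that $S+T=\psi e_0^*$. For $k\geq5$ we have $k-2\leq3\cdot2^{k-5}$, and hence
\[
  \Pi_k(\phi)\leq7^{k-2}\leq2^{2^k},\qquad
  \Pi_k(\lambda e_0)=\lambda^{2^k}d^{k-2}\leq1.
\]
Since $\phi(0)>0$, we have $\|\psi\|\geq1$ and $\psi(0)\geq\lambda$. The term
$a=0$ therefore gives $M_r(\psi)\geq1$ for every $r$. Keeping only the terms
$a=(u,0)$ and using convexity, we also get
\[
  M_4(\psi)\geq d\,\bigl|\E_u\langle\psi,W_{(u,0)}\psi\rangle\bigr|^4
  =d\,|\psi(0)|^8\geq d\lambda^8=d^{1/4}.
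\]
Thus $\Pi_k(\psi)\geq d^{1/2}$. By Lemma~\ref{lem:rank-one},
\[
  \frac{\qn{S+T}{k}}{\qn{S}{k}+\qn{T}{k}}
  =\frac{\Pi_k(\psi)^{1/2^k}}{\Pi_k(\phi)^{1/2^k}+\Pi_k(\lambda e_0)^{1/2^k}}
  \geq\frac{d^{1/2^{k+1}}}{3}.
\]
If $n\geq2^{k+2}$, the right side is at least $p^2/3>1$.
\end{proof}

\section*{Declaration of AI Assistance}

This paper was written by an AI system. The ideas taken from earlier work are
credited in the introduction and where they are used.

\end{document}
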